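# The Lee–Szczarba map over number rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal O$ be a number ring with infinitely many units. We show that the top rational cohomology of every congruence subgroup of $\mathrm{SL}_n(\mathcal O)$ is the top homology of the quotient of the Tits building. For Euclidean $\mathcal O$ and odd prime level we prove the corresponding integral statement. This removes the index hypothesis from a theorem of Pal and disproves her conjecture that it is necessary.

## 1. Introduction

Let $K$ be a number field with ring of integers $\mathcal O$ and class number $h_K$, and let $n\ge2$. Let $\mathcal T_n$ be the Tits building of $K^n$ and $\mathrm{St}_n=\widetilde H_{n-2}(\mathcal T_n;\mathbb Z)$. Let $\Gamma\subset \mathrm{SL}_n(\mathcal O)$ have finite index and virtual cohomological dimension $\nu$. Borel–Serre duality [BS] identifies $H^\nu(\Gamma)$ with $(\mathrm{St}_n)_\Gamma$ rationally, and integrally if $\Gamma$ is torsion-free. The *Lee–Szczarba map* is
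$$\Lambda_\Gamma:(\mathrm{St}_n)_\Gamma\longrightarrow \widetilde H_{n-2}(\mathcal T_n/\Gamma;\mathbb Z).$$

Write $\Gamma_n(\mathfrak a)$ for the principal congruence subgroup of level $\mathfrak a$. For a nonzero prime $\mathfrak p$, put $F=\mathcal O/\mathfrak p$, let $U\subset F^\times$ be the image of $\mathcal O^\times$, and put $\Lambda_n=\Lambda_{\Gamma_n(\mathfrak p)}$.

### Previous results

- For $\mathcal O=\mathbb Z$, Miller–Patzt–Putman [MPP] proved that $\Lambda_n$ is surjective, and injective only for $p\le5$. This answered a question of Lee–Szczarba [LSz].
- For Euclidean $\mathcal O$, Pal [Pal, Theorem 1.5] proved that $\Lambda_n$ is surjective, and bijective if $[F^\times:U]\le2$. She conjectured that this condition is necessary for $\Lambda_n$ to be bijective for all $n$ [Pal, Conjecture 1.7].
- At level one, Church–Farb–Putman [CFP] proved $\dim H^\nu(\mathrm{SL}_n(\mathcal O);\mathbb Q)\ge(h_K-1)^{n-1}$. They obtained equality when $\mathcal O$ is Euclidean, or is a principal ideal domain with a real embedding.

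In related work, Scalamandre [Sc] studies the finite Steinberg constituent of $H^\nu(\Gamma_n(\mathfrak p);\mathbb C)$, and Deng [De] proves vanishing near degree $\nu$ for $\mathrm{SL}_n(\mathbb Z)$.

### New results

Let $\iota:(\mathrm{St}_2)_{\Gamma_2(\mathfrak p)}\to(\mathrm{St}_n)_{\Gamma_n(\mathfrak p)}$ be given on apartments by $[v,w]\mapsto[v,w,e_3,\dots,e_n]$.

**Theorem A.** *Let $\mathcal O$ be Euclidean, or a principal ideal domain with a real embedding. Assume $U\ne\{1\}$, which is automatic if $2\notin\mathfrak p$.*

1. *$\Lambda_n$ is surjective, and its kernel is spanned by the $\mathrm{SL}_n(\mathcal O)$-translates of $\iota(\ker\Lambda_2)$.*
2. *$\Lambda_n$ is bijective for all $n$ if and only if the cusp stabilizers generate $H_1(\Gamma_2(\mathfrak p);\mathbb Z)$.*
3. *If $\mathcal O^\times$ is infinite, then $\Lambda_n$ is bijective for all $n$.*

**Pal's conjecture is therefore false.** Take $\mathcal O=\mathbb Z[\sqrt2]$ and $\mathfrak p=(\ell)$ for a prime $\ell\equiv\pm3\pmod 8$. Units have norm $\pm1$, so $[F^\times:U]\ge(\ell-1)/2$, which is unbounded. Yet every $\Lambda_n$ is bijective.

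The conjecture also fails over the Gaussian and Eisenstein integers. The primes $3\pm2i$, $4\pm i$ and $4\pm\sqrt{-3}$ have indices $3$, $4$ and $3$. For each of them $\Gamma_2(\mathfrak p)$ is the group of a link in $S^3$ [BGR, Theorem 1.1]. Its first homology is generated by meridians, so part 2 applies.

Rationally, we need no hypothesis on the class number or the level.

**Theorem B.** *Let $K$ be any number field and $\Gamma\subset\mathrm{SL}_n(\mathcal O)$ any congruence subgroup. Then $\Lambda_\Gamma\otimes\mathbb Q$ is surjective. It is bijective if $\mathcal O^\times$ is infinite, that is, if $K$ is neither $\mathbb Q$ nor imaginary quadratic.*

**Corollary C.** *Suppose $\mathcal O^\times$ is infinite. For a nonzero ideal $\mathfrak a$ put $h_{\mathfrak a}=h_K\,[(\mathcal O/\mathfrak a)^\times:\operatorname{im}\mathcal O^\times]$. Then*
$$\dim H^\nu(\Gamma_n(\mathfrak a);\mathbb Q)=\sum_{P}(-1)^{n-k(P)}\,h_{\mathfrak a}^{\,k(P)-1}\,[\mathrm{SL}_n(\mathcal O/\mathfrak a):P(\mathcal O/\mathfrak a)],$$
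*where $P$ runs over all standard parabolic subgroups of $\mathrm{SL}_n$, and $k(P)\ge1$ is the number of blocks. In particular,*
$$\dim H^\nu(\mathrm{SL}_n(\mathcal O);\mathbb Q)=(h_K-1)^{n-1}.$$

For Euclidean rings with infinitely many units, the only primes left undecided integrally are those with $U=\{1\}$ and $|F|>2$. They divide $2$, and Theorem B shows that $\ker\Lambda_n$ is finite for them.

Theorem A follows from a presentation proved in §2 and from Serre's solution of the congruence subgroup problem for $\mathrm{SL}_2$. The proof of Theorem B, in §4, is independent.

## 2. Oriented Steinberg modules have relations in rank two

In this section $F$ is a finite field and $U\neq\{1\}$ is a subgroup of $F^\times$ containing $-1$.

### 2.1 Notation

An *orientation* of an $m$-dimensional space $V$ is an element of $(\bigwedge^mV\setminus0)/U$. We write wedge products of orientations multiplicatively, and let independent vectors stand for the orientation of their span. If $V=V'\oplus V''$, orientations $\omega$ of $V$ and $\alpha$ of $V'$ determine an orientation $\omega/\alpha$ of $V''$.

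Let $\mathcal T^U(V)$ be the complex of flags of proper nonzero oriented subspaces. Let $S(V)=\widetilde H_{m-2}(\mathcal T^U(V))$, which is $\mathbb Z$ if $m=1$.

An ordered basis, regarded as a *word*, defines a complete flag in which every term, including $V$, is oriented. For $z\in S(V)$, let $z_\omega$ be the combination of words obtained by giving $V$ the orientation $\omega$. These elements form a copy $S(V,\omega)$ of $S(V)$. A bar means that $\omega$ is forgotten.

For $V=V'\oplus V''$, the signed shuffle of words gives an associative, graded-commutative product
$$S(V',\alpha)\otimes S(V'',\alpha')\to S(V,\alpha\alpha').$$
This is the oriented version of the Steinberg product of [MNP]. To see that it preserves cycles, delete the $i$th term of each flag. Words whose letters $i,i+1$ come from different factors cancel in pairs. The other words cancel because the factors are cycles.

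The *apartment* of a basis is the product $[v_1,\dots,v_m]=[v_1]\cdots[v_m]$. We omit bars on apartments.

For nonzero vectors $v,w$ in a plane $P$, let $\{v,w\}=Uv-Uw\in S(P)$. Thus $[v,w]=\{v,w\}_{vw}$. For an orientation $\eta$ of $P$, let $\mathcal G(P,\eta)$ be the graph on $(P\setminus0)/U$ whose edges are the pairs with $vw=\eta$. It is connected, since independent $v,w$ are both adjacent to a multiple of $v-w$.

Now let $W'\ne0$ be a hyperplane in $W$ and let $z\in S(W')$. Write $z*(\alpha-\alpha')\in S(W)$ for the join of $z$ with the difference of the vertices $(W',\alpha)$ and $(W',\alpha')$. For $x\in W\setminus W'$, the words of $z_\alpha[x]$ not ending in $x$ depend on $\alpha$ only through the orientation of $W$. Hence
$$z*(\alpha-\alpha')=\overline{z_\alpha[x]}-\overline{z_{\alpha'}[x]}.\tag{1}$$

If $h,h'\in W\setminus W'$ and $h'-h\in W'$, define the *suspension*
$$\sigma_{h,h'}z=\overline{z_\alpha([h']-[h])}\in S(W).$$
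The words ending in $h$ and in $h'$ cancel. So no chamber of the suspension contains $W'$, and the suspension is independent of $\alpha$.

For a basis $(\beta,l)$ of $W'$, with $\beta$ a tuple and $h'-h\in Fl$, we have
$$\sigma_{h,h'}[\beta,l]=\overline{[\beta]\{h,h'\}_{lh}};\qquad\text{in particular}\quad \sigma_{h,h'}[\beta,h'-h]=[\beta,h,h'].\tag{2}$$
If instead $h\notin W$ and $h'-h\in W'$, expanding the shuffles gives
$$\sigma_{h,h'}\bigl(z*(\alpha-\alpha')\bigr)=-(\sigma_{h,h'}z)*(\alpha h-\alpha'h)\quad\text{in }S(W\oplus Fh).\tag{3}$$

### 2.2 The presentation

Let $\dim V=n$. Define $Q(V,\omega)$ to be the abelian group with a generator $\langle v_1,\dots,v_n\rangle$ for each basis of orientation $\omega$, and the following relations.

- **(R1)** Scaling an entry by $U$ has no effect, and permuting the entries multiplies by the sign.
- **(R2)** $\sum_{j=1}^k\langle w_{j-1},w_j,v_3,\dots,v_n\rangle=0$ whenever $w_0,\dots,w_k=w_0$ is a closed path in $\mathcal G(P,\omega/(v_3\cdots v_n))$, where $P$ is a plane complementary to $v_3,\dots,v_n$.

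**Theorem 2.1.** *The apartment map $\pi:Q(V,\omega)\to S(V)$ is an isomorphism.*

For $n=1$ this is trivial, and for $n=2$ it follows from the connectedness of $\mathcal G(V,\omega)$. Let $n\ge3$, assume the theorem in smaller dimensions, and write $Q=Q(V,\omega)$.

Concatenation of symbols is associative and graded-commutative. By induction it lifts the shuffle product to
$$\bullet:S(V',\alpha)\otimes S(V'',\omega/\alpha)\to Q$$
for each proper decomposition $V=V'\oplus V''$. For a hyperplane $W$ and $y\in S(W)$, put
$$y\bullet v=y_{\omega/v}\bullet[v],\qquad y\bullet(h,h')=y\bullet h'-y\bullet h.$$
Suppose $V=W''\oplus Fh\oplus Fk$, that $h'-h,\ k'-k\in W''$, and that $y\in S(W'')$. Graded commutativity gives
$$(\sigma_{k,k'}y)\bullet(h,h')=-(\sigma_{h,h'}y)\bullet(k,k').\tag{4}$$

### Step 1. Filtering by a hyperplane

Fix a hyperplane $H=\ker f$. For $W\not\subset H$, let $D(W)\subset S(W)$ consist of the cycles all of whose chambers contain $W'=W\cap H$. If $W$ is a line, $D(W)=\mathbb Z$. Otherwise the cycle condition gives, for any fixed $\alpha$,
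$$D(W)=\bigoplus_{\alpha'\ne\alpha}S(W')*(\alpha-\alpha').\tag{5}$$

The *depth* of a chamber $(V_j)$ is the largest $i\ge0$ with $V_i\subset H$. Let $S^i\subset S(V)$ consist of the cycles supported in depth at least $i$. Thus $S^{n-1}=D(V)$.

Let $Q^{n-1}$ be spanned by the elements $d\bullet(h,h')$, where $W\ne H$ is a hyperplane, $d\in D(W)$, and $h,h'\in H\setminus W$ satisfy $h'-h\in W$. For $0\le i\le n-2$, let $Q^i$ be spanned by $Q^{i+1}$ and the elements $d_\xi\bullet y$, where
$$\dim W=i+1,\quad d\in D(W),\quad V=W\oplus C,\quad C\subset H,\quad y\in S(C,\omega/\xi).$$
The shuffle formula and (3) show that $\pi(Q^i)\subset S^i$.

**Lemma 2.2.** *We have $Q^0=Q$, and $\pi$ induces isomorphisms $Q^i/Q^{i+1}\to S^i/S^{i+1}$ for $i\le n-2$. In particular $\ker\pi\subset Q^{n-1}$.*

*Proof.* Call $f(v)U$ the *colour* of $v\notin H$. Consider a symbol whose entries outside $H$ are $v_1,\dots,v_k$. We show by induction on $k$ that it lies in $Q^0$. The case $k=1$ is clear.

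For $k\ge2$, work in $\mathcal G(P,v_1v_2)$, where $P=Fv_1+Fv_2$. Each vertex $v\notin H$ has a unique neighbour $l(v)$ in $H$, and $l(v)$ depends only on the colour of $v$. The identity
$$\{v_1,v_2\}=\{v_1,l(v_1)\}+\{l(v_1),l(v_2)\}+\{l(v_2),v_2\}$$
settles $k=2$. It also lowers $k$ whenever two entries have the same colour.

If $k\ge3$, choose $w_1\in v_2+Fv_1$ and $w_2\in v_1+Fv_2$ with the colour of $v_3$. Replace the edge $v_1,v_2$ by the path
$$v_1,\ w_1,\ l(w_1)=l(w_2),\ w_2,\ v_2.$$
Each resulting symbol has smaller $k$ or has two entries of the same colour. Hence $Q^0=Q$.

Now let $i\le n-2$. In a cycle of $S^i$, the chambers of depth exactly $i$ are those through a vertex $(W,\xi)$ with $\dim W=i+1$ and $W\not\subset H$. The link of that vertex is $\mathcal T^U(W)*\mathcal T^U(V/W)$. So taking the part of depth $i$ gives an injection
$$S^i/S^{i+1}\hookrightarrow M_i=\bigoplus_{W,\xi}D(W)\otimes S(V/W).$$
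The element $d_\xi\bullet y$ maps to $d\otimes\bar y$. Choosing one complement $C_W\subset H$ for each $W$ therefore gives a section of $Q^i/Q^{i+1}\to M_i$. It remains to show that this section is onto.

We may take $y$ to be an apartment. Replace its vectors one at a time by their projections to $C_W$ along $W$. Each replacement $h\mapsto h'$ changes $d_\xi\bullet y$ by an element of $Q^{i+1}$. If $i=n-2$, this is the definition of $Q^{n-1}$. Otherwise the change is $\pm(\sigma_{h,h'}d)_{\xi h}\bullet y'$, where $y'$ is an apartment in $H$, and $\sigma_{h,h'}d\in D(W+Fh)$ by (3). For $i=0$ no replacement is needed. ∎

### Step 2. Generators for the last piece

Fix an orientation $a$ of $H$, and let $b$ be any orientation of $H$. Take a basis $(\beta,h,h')$ of $H$ and a vector $x\notin H$. Choose $l\in F(h'-h)$ with $\beta lh=a$, and define
$$e_x(h,h';\beta)=-\bigl([\beta,l]*(a/h-b/h)\bigr)\bullet(h,h'),$$
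where the join is taken in $W=\operatorname{span}(\beta,l,x)$. This element depends on $x$ only through $W$. It satisfies (R1) in $\beta$ and is antisymmetric in $h,h'$. It is also additive along affine lines: if $h,h',h''$ are collinear, the values at $(h,h')$ and $(h',h'')$ add up to the value at $(h,h'')$.

By (2) and (3),
$$\pi e_x(h,h';\beta)=\overline{[\beta]\{h,h'\}_{a/\beta}}*(a-b).\tag{6}$$

Let $E_b$ be the span of these elements. Then $Q^{n-1}=\sum_{b\ne a}E_b$. Indeed, apply (5), write the cycle in $W'$ as a sum of apartments of orientation $a/h$, and move from $h$ to $h'$ one basis direction at a time.

By (6) and induction, $\pi(E_b)=S(H)*(a-b)$. By (5), $D(V)$ is the direct sum of these groups. So $\pi$ is surjective, and **it remains to prove that $\pi$ is injective on each $E_b$.**

**Lemma 2.3.** *For $u\in U$ we have $e_x(h,uh';\beta)=e_x(h,h';\beta)$. Moreover, if $n\ge4$ and $x$, $\beta$ and $P=Fh+Fh'$ are fixed, then $e_x(h,h';\beta)$ is the value at $\{h,h'\}$ of a homomorphism $S(P)\to Q$.*

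*Proof.* Scale $x$ so that $bx=\omega$, and put $z=\overline{[\beta,l]}$. Since $(b/h)x=\omega/h$, graded commutativity gives
$$\overline{z_{b/h}[x]}\bullet(h,h')=-(\sigma_{h,h'}z)\bullet x.$$
With (1) and (2), this yields
$$e_x(h,h';\beta)=[\beta,x,l]\bullet(h,h')-\overline{[\beta]\{h,h'\}_{a/\beta}}\bullet x.\tag{7}$$
The second term is linear in $\{h,h'\}$, so only the first needs attention.

Suppose $n\ge4$. Write $\beta=(\beta_0,k)$ and $\gamma=(\beta_0,x-k)$. By (2), $[\beta,x,l]=-\sigma_{k,x}[\gamma,l]$. By (4) and (2),
$$[\beta,x,l]\bullet(h,h')=\overline{[\gamma]\{h,h'\}_{a/\beta}}\bullet(k,x).$$
This is linear in $\{h,h'\}$, which proves both claims.

Suppose $n=3$. Displaying the dependence on the two orientations, we have $e^{a,b}=e^{\delta,b}-e^{\delta,a}$ for every $\delta$. So we may assume $a=hh'$ and $l=h'-h$. We must then show that $\{x,h'-h\}\bullet(h,h')$ is unchanged by $h'\mapsto uh'$.

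We use the subdivision from [MPP, Lemma 2.46]. Choose $t\in F^\times$ with $t\,hh'x=\omega$. For $u_1,u_2,u_3\in U$, put $w=t(u_1h+u_2h'+u_3x)$ and
$$\rho(u_1,u_2,u_3)=\langle w,h',x\rangle+\langle h,w,x\rangle+\langle h,h',w\rangle.$$
Let $v=u_1h+u_2h'$. Expanding along the path $x,w,v$ gives
$$\{x,v\}\bullet(h,h')=\langle x,w,h'\rangle-\langle x,w,h\rangle+\langle w,v,h'\rangle-\langle w,v,h\rangle=\rho(u_1,u_2,u_3).$$
The last equality uses (R2) for the triangle $v,h,h'$. Hence $\rho$ is independent of $u_3$. This calculation holds for any basis $h,h',x$ of $V$, so by cyclic symmetry $\rho$ is also independent of $u_1$ and $u_2$. The equality $\rho(-1,u,1)=\rho(-1,1,1)$ is the claim. ∎

### Step 3. The kernel is a trivial module

Choose $u\in U\setminus\{1\}$. By Lemma 2.3, $e_x(h,h';\beta)$ is unchanged when $x$ is translated by $\operatorname{span}(\beta,h'-h)$ or by $\operatorname{span}(\beta,uh'-h)$. These two spaces span $H$. Scaling $x$ also has no effect. So $e_x$ is independent of $x$, and we write $e$.

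The group $G=\{g\in\mathrm{GL}(V):\det g\in U\}$ acts on $Q$. An element of $G$ that fixes $H$ pointwise sends $e_x$ to $e_{gx}$, so it acts trivially on $Q^{n-1}\supset\ker\pi$. The hyperplane $H$ was arbitrary, and such elements generate $G$. Therefore $G$ acts trivially on $\ker\pi$. In particular:

$(*)$ *A combination of the $e(h,h';\beta)$ that lies in $\ker\pi$ is unchanged when all its arguments are moved by one $g\in\mathrm{GL}(H)$ with $\det g\in U$.*

### Step 4. Injectivity for $n=3$

Now $H$ is a plane. The function $e(h,h')$ is a $1$-cochain on the graph whose vertices are $(H\setminus0)/U$ and whose edges are all independent pairs. Call its sum around a closed path a *period*. By (6), periods lie in $\ker\pi$.

We show that all periods vanish. Then $e(h,h')=\Phi\{h,h'\}$ for a surjection $\Phi:S(H)\to E_b$. Since $\pi\Phi(z)=z*(a-b)$ is injective, this will finish the case $n=3$.

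*(i) Triangles with two edges of the same orientation.* After scaling by $U$, such a triangle is $(v,w,w+tv)$. Let $\psi(t)$ be its period, with $\psi(0)=0$. Additivity along affine lines, together with $(*)$ for transvections, shows that $\psi$ is additive. Applying $(*)$ to $v\mapsto uv$, $w\mapsto w$ gives $\psi(ut)=\psi(t)$. Thus $\psi((u-1)t)=0$ for all $t$, and $\psi=0$.

*(ii) Quadrilaterals $(v,w,v',w')$ with $v'\in Fv$.* By (i), adding a multiple of $v$ to $w'$ does not change the period. So we may assume $w'\in Fw$. The period is
$$e(v,w)-e(v',w)+e(v',w')-e(v,w').$$
Let $c$ generate $F^\times$. By telescoping, it suffices to treat $v'=cv$ and $w'=cw$. Replace $w'$ by $c(v+w)$. The diagonal from $w$ to $c(v+w)$ cuts the quadrilateral into two triangles of type (i), so the period is zero.

*(iii) All closed paths.* By (ii), scaling one vertex of a triangle by $F^\times$ does not change its period. Such a scaling turns any triangle into one of type (i). Finally, the graph is complete multipartite with at least three parts, so its triangles generate its cycles.

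### Step 5. Injectivity for $n\ge4$

For a basis of $H$ of orientation $a$, put
$$t(h_1,\dots,h_{n-1})=e(h_1,h_2;h_3,\dots,h_{n-1}).$$
By Lemma 2.3 and the connectedness of the graphs $\mathcal G$, these elements span $E_b$ and satisfy (R2). They are invariant under scaling by $U$. They have the required signs under exchanging $h_1,h_2$ and under permuting $h_3,\dots,h_{n-1}$. To get (R1), it remains to prove invariance under rotating the first three entries.

Suppress the other entries. By (6) and $(*)$, the difference $t(h_2,h_3,h_1)-t(h_1,h_2,h_3)$ is a constant independent of the basis. So we may rotate all terms of a sum whose coefficients add up to zero. Put $p=h_2-h_1$, $q=h_3-h_2$ and $r=h_1-h_3$. Using (R2) and such rotations alternately,
$$\begin{aligned}
t(h_1,h_2,h_3)&=t(p,h_2,h_3)-t(p,h_1,h_3)\\
&=t(h_2,h_3,p)-t(h_1,h_3,p)\\
&=t(q,h_3,p)-t(q,h_2,p)-t(r,h_3,p)+t(r,h_1,p)\\
&=t(p,q,h_3)-t(p,q,h_2)-t(p,r,h_3)+t(p,r,h_1)\\
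&=t(r,q,h_3)+t(q,p,h_2)+t(p,r,h_1).
\end{aligned}$$
The last expression is invariant under rotating $h_1,h_2,h_3$. Thus (R1) holds.

So $t$ defines a surjection $Q(H,a)\to E_b$. By induction $Q(H,a)=S(H)$, and the composite with $\pi$ is the injection $z\mapsto z*(a-b)$. This proves Theorem 2.1. ∎

## 3. Proof of Theorem A

We use three known facts.

- Under our hypotheses, $\mathrm{St}_n$ is spanned by apartments of bases of $\mathcal O^n$ ([AR] and [CFP, Theorem A]).
- Reduction modulo $\mathfrak p$ identifies $\mathcal T_n/\Gamma_n(\mathfrak p)$ with $\mathcal T^U(F^n)$ ([MPP, Proposition 3.16]; see [Pal, §3.1] for principal ideal domains).
- If $\mathcal O^\times$ is infinite, $\Gamma_2(\mathfrak p)$ is generated by unipotent elements.

For the third fact, Serre [Se, §2.6] shows that the quotient of $\Gamma_2(\mathfrak q)$ by the normal closure in $\mathrm{SL}_2(\mathcal O)$ of the elementary matrices of level $\mathfrak q$ is the finite cyclic group computed in [BMS, Theorem 3.6]. A prime $\ell$ can divide its order only if
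$$\operatorname{ord}_{\mathfrak l}(\mathfrak q)/\operatorname{ord}_{\mathfrak l}(\ell)-1/(\ell-1)\ge1\quad\text{for all }\mathfrak l\mid\ell.$$
This is impossible when $\mathfrak q$ is prime.

Let $\omega$ be the standard orientation of $F^n$. Every basis of orientation $\omega$ lifts to a basis of $\mathcal O^n$, because $\mathrm{SL}_n(\mathcal O)\to\mathrm{SL}_n(F)$ is onto. Two lifts differ by a matrix congruent to $1$. After scaling one vector by a unit congruent to $1$, they differ by an element of $\Gamma_n(\mathfrak p)$.

Lifting therefore defines an equivariant surjection $\lambda_n$ from the free abelian group on these bases onto $(\mathrm{St}_n)_{\Gamma_n(\mathfrak p)}$. It kills (R1), and $\Lambda_n\lambda_n$ is the apartment map. By Theorem 2.1, $\Lambda_n$ is onto and its kernel is spanned by the images of the relators (R2).

After translating by $\mathrm{SL}_n(\mathcal O)$, such a relator has $P=Fe_1+Fe_2$ and $v_j=e_j$ for $j\ge3$. Its image is
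$$\iota\Bigl(\sum_j\lambda_2\langle w_{j-1},w_j\rangle\Bigr)\in\iota(\ker\Lambda_2).$$
Conversely, $\Lambda_n\iota(y)=\Lambda_2(y)[e_3,\dots,e_n]$, so $\iota(\ker\Lambda_2)\subset\ker\Lambda_n$. This proves part 1.

Put $\Gamma=\Gamma_2(\mathfrak p)$. The sequence $0\to\mathrm{St}_2\to\mathbb Z[\mathbb P^1(K)]\to\mathbb Z\to0$ gives an exact sequence
$$\bigoplus_{c\in\Gamma\backslash\mathbb P^1(K)}H_1(\Gamma_c)\to H_1(\Gamma)\to\ker\Lambda_2\to0.$$
With part 1, this proves part 2. Every unipotent element fixes a cusp, so the third fact gives part 3. ∎

## 4. Proof of Theorem B

We use complex coefficients. Let $s$ be the number of archimedean places of $K$. Put $\epsilon=1$ if $s\ge2$ and $\epsilon=0$ otherwise. Let $K_\infty=K\otimes\mathbb R$, and let $\mathbb A$ be the finite adeles of $K$. We write $H_{\rm ct}$ for continuous cohomology.

We will resolve the Steinberg module using parabolic subgroups. Stability for their Levi factors will then force a vanishing line in the resulting spectral sequence.

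### 4.1 The stable range

The following is a form of Li–Sun's improvement [LS] of Borel's stability theorem [Bo]. Since we need this exact range, including its endpoint, we derive it from Franke's theorems.

**Proposition 4.1.** *Let $m\ge2$, let $\Gamma\subset\mathrm{SL}_m(K)$ be a congruence subgroup, and let $E$ be an irreducible finite-dimensional representation of $\mathrm{SL}_m(K_\infty)$. Then*
$$H^q_{\rm ct}(\mathrm{SL}_m(K_\infty);E)\to H^q(\Gamma;E)$$
*is bijective for $q<s(m-1)$ and injective for $q=s(m-1)$.*

*Proof.* By [Fr, Theorem 18], the map is induced in relative Lie algebra cohomology by the inclusion of the constants in the automorphic forms. It suffices to show that the quotient has no cohomology below degree $s(m-1)$.

By Franke's filtration [Fr, Theorems 14 and 19], the degree $q$ cohomology of the quotient is assembled from subquotients of sums of groups
$$H^{q-\ell(w)}(\mathfrak m,\mathfrak k_M;\tau\otimes E_w).$$
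Here $P=MAN$ is a standard rational parabolic subgroup, and $\tau$ is a unitary discrete automorphic representation of $M$, nontrivial if $P=\mathrm{SL}_m$. If $\mu$ is the highest weight of $E$, then $w$ is a Kostant representative such that $-w(\mu+\rho)$ restricts to a dominant weight of $A$. The module $E_w$ has highest weight $w(\mu+\rho)-\rho$.

Suppose such a group is nonzero. We show that each archimedean place $v$ contributes at least $m-1$ to $q$. We use two standard consequences of unitarity [BW, Chapters II and V; VZ]. First, $E_w|_{\mathfrak m}$ is isomorphic to its conjugate dual. Second, a nontrivial irreducible unitary representation of $\mathrm{SL}_r(K_v)$ has no cohomology below degree $r-1$, with any finite-dimensional coefficients.

If $P=\mathrm{SL}_m$, every $\tau_v$ is nontrivial by strong approximation, and we are done.

Otherwise, let $n_1,\dots,n_k$ be the block sizes, with $k\ge2$. At each embedding of $K$, the weight $w(\mu+\rho)$ is a list of distinct numbers with sum zero. The length $\ell(w)$ counts *inversions*: pairs $x<y$ in one list with $x$ in an earlier block than $y$.

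Let $c_i$ be the average of block $i$ over all embeddings. Dominance says that $c_1\le\dots\le c_k$. Conjugate self-duality says that $x\mapsto2c_i-x$ carries block $i$ at an embedding to block $i$ at the conjugate embedding. For $x,y$ in blocks $i<j$, the differences $x-y$ and $(2c_i-x)-(2c_j-y)$ are nonzero and have sum at most zero. So at each place, at least half of the pairs between any two blocks are inversions.

At a complex place this gives at least $\sum_{i<j}n_in_j\ge m-1$ inversions.

At a real place, suppose first that $\tau_v$ is nontrivial on some $\mathrm{SL}_{n_i}(\mathbb R)$. Then the contribution is at least
$$(n_i-1)+n_i(m-n_i)/2\ge m-1.$$
Otherwise, the blocks are disjoint strings of consecutive numbers in one coset of $\mathbb Z$, centred at the $c_i$. Then all $\sum_{i<j}n_in_j\ge m-1$ pairs are inversions. ∎

### 4.2 Stable classes

Let $L$ be a product of general linear groups and $E$ an algebraic representation of $L(K\otimes\mathbb C)$. Put
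$$\mathcal H^*(L;E)=\varinjlim_{\mathsf K}H^*\bigl(L(K);\operatorname{Fun}(L(\mathbb A)/\mathsf K,E)\bigr),$$
where $\mathsf K$ runs over compact open subgroups. By Shapiro's lemma, the term at level $\mathsf K$ is a finite sum of groups $H^*(\Gamma_g;E)$, where $\Gamma_g=L(K)\cap g\mathsf Kg^{-1}$.

The algebra $H^*_{\rm ct}(\mathrm{GL}_m(K_\infty))$ is exterior on classes $x_{v,i}$ of degree $2i-1$. Here $v\mid\infty$ and $1\le i\le m$, with $i$ odd if $v$ is real. These classes are primitive for block sum.

Let $\mathcal I_m$ be the quotient by the ideal generated by the degree one class $\log|N_{K/\mathbb Q}\det|$, which vanishes on arithmetic groups. Put $\mathcal I_0=\mathbb C$. Restriction $\mathcal I_m\to\mathcal I_{m-1}$ is surjective, and it is bijective below degree $2m-1$.

**Lemma 4.2.** *For $m\ge1$ and $E$ irreducible, the cup product*
$$\mathcal H^0(\mathrm{GL}_m;E)\otimes\mathcal I_m\to\mathcal H^*(\mathrm{GL}_m;E)$$
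*is bijective below degree $m-1+\epsilon$ and injective in that degree.*

*Proof.* It suffices to prove the same for $E^\Gamma\otimes\mathcal I_m\to H^*(\Gamma;E)$, for each $\Gamma=\Gamma_g$. By taking invariants under a finite group, we may replace $\Gamma$ by $(\Gamma\cap\mathrm{SL}_m(K))\times Z$. Here $Z$ is a torsion-free subgroup of finite index in the scalar matrices of $\Gamma$.

If $Z$ acts nontrivially on $E$, both sides vanish. Otherwise, Dirichlet's unit theorem identifies $H^*(Z)$ with the exterior algebra on $\mathcal I^1_m$. This settles $m=1$.

For $m\ge2$, the exterior algebra on the remaining generators injects into $H^*_{\rm ct}(\mathrm{SL}_m(K_\infty))$. It is onto below degree $m$, where the Euler classes can first occur. Continuous cohomology with nontrivial irreducible coefficients vanishes. Since $m-1+\epsilon\le\min(m,s(m-1))$, Proposition 4.1 and the Künneth formula finish the proof. ∎

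Call the image of this cup product the *stable classes*. By strong approximation, $\mathcal H^0(\mathrm{GL}_m;E)$ is zero unless $E=\mu\circ\det$. In that case it has as a basis the functions $\chi\circ\det$, where $\chi$ is a smooth character of $\mathbb A^\times$ with $\chi|_{K^\times}=\mu$. So the stable classes are
$$\bigoplus_\chi(\chi\circ\det)\otimes\overline{\mathcal I}_m,$$
where $\overline{\mathcal I}_m$ is the image of $\mathcal I_m$ in $\mathcal H^*(\mathrm{GL}_m;\mathbb C)$.

A real parabolic subgroup has the same continuous cohomology as its Levi quotient. So a stable class restricts on a parabolic subgroup to the inflation of a sum of products of stable classes. These have the same $\chi$ and are given by the block sum coproduct. In particular, this coproduct descends to $\bigoplus_m\overline{\mathcal I}_m$.

### 4.3 The complex of stable classes

A subset $J\subset\{1,\dots,m-1\}$ determines a standard parabolic subgroup $P_J=L_JN_J$ of $\mathrm{GL}_m$ with $m-|J|$ blocks. Let $\overline{\mathcal I}(J)$ be the tensor product of the $\overline{\mathcal I}_{m_i}$ over its block sizes $m_i$. Let $\mathcal F_J$ be the space of locally constant functions on $P_J(\mathbb A)\backslash\mathrm{GL}_m(\mathbb A)$. Define
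$$\Omega_m=\bigoplus_J\mathcal F_J\otimes\overline{\mathcal I}(J).$$
Its differential is the alternating sum of the maps that split one block, by pullback of functions and the coproduct. The *excess* of an element of cohomological degree $q$ in the summand $J$ is $q-|J|$.

**Lemma 4.3.** *Apart from its part with $J=\varnothing$ and $q=0$, the cohomology of $\Omega_m$ has excess at least $\epsilon$.*

*Proof.* First omit the factors $\mathcal F_J$, and call the resulting complex $C_m$. It is dual to the weight $m$ part of the reduced bar complex of the graded-commutative algebra
$$\overline A=\bigoplus_{m\ge0}\overline{\mathcal I}_m^\vee\ \subset\ A=\bigoplus_{m\ge0}\mathcal I_m^\vee.$$
A class in $\operatorname{Tor}_k$ of weight $m$ and degree $q$ has excess $q-m+k$.

Let $\theta$ be the generator of weight $1$ and degree $0$. Multiplication by $\theta$ is dual to restriction. So it is injective on $A$, and hence on $\overline A$. For $m\ge1$ and $q<m-1+\epsilon$, Lemma 4.2 gives $\overline A_{m-1,q}=A_{m-1,q}$. Also $\theta A_{m-1,q}=A_{m,q}$, since $q<2m-1$.

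Thus $B=\overline A/\theta\overline A$ lies in degrees at least $m-1+\epsilon$ in each weight $m\ge1$. Its bar complex shows that $\operatorname{Tor}^B_k(\mathbb C,\mathbb C)$ has excess at least $k\epsilon$. There is a change-of-rings spectral sequence
$$\operatorname{Tor}^B(\mathbb C,\mathbb C)\otimes(\mathbb C\oplus\mathbb C\bar\theta)\ \Rightarrow\ \operatorname{Tor}^{\overline A}(\mathbb C,\mathbb C),$$
where $\bar\theta\in\operatorname{Tor}_1$ has weight $1$ and excess $0$. Hence $H(C_m)$ has excess at least $\epsilon$, except when $m=1$ and $q=0$.

Next we construct vector subspaces $Y_{J'}\subset\mathcal F_\varnothing$ such that
$$\mathcal F_J=\bigoplus_{J'\supset J}Y_{J'}\quad\text{for every }J.\tag{8}$$
We use the standard Bruhat filtration. Fix a finite place $v$ and put $X_J=P_J(K_v)\backslash\mathrm{GL}_m(K_v)$. For $w\in S_m$, let $J(w)=\{i:\ell(s_iw)>\ell(w)\}$. The Schubert cells of $X_J$ are indexed by the $w$ with $J\subset J(w)$. The projection $X_J\to X_{J(w)}$ is a homeomorphism on the $w$-cell. It sends the other cells of length at most $\ell(w)$ to other cells of length at most $\ell(w)$.

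Choose a linear extension of the compactly supported locally constant functions on the $w$-cell to locally constant functions on $X_{J(w)}$ that vanish on those other cells. Call its image $Y_{v,w}$. Filtering by length gives
$$C^\infty(X_J)=\bigoplus_{J(w)\supset J}Y_{v,w}.$$
The space $Y_{v,1}$ consists of the constants. Take the restricted tensor product over $v$, and group the summands by $J'=\bigcap_vJ(w_v)$. This proves (8).

It follows that
$$\Omega_m=\bigoplus_{J'}Y_{J'}\otimes C_{m_1}\otimes\dots\otimes C_{m_k},$$
where $m_1,\dots,m_k$ are the block sizes of $J'$. The Künneth formula finishes the proof. ∎

### 4.4 The building spectral sequence

Let $G=\mathrm{GL}_n$. By the Solomon–Tits theorem, the complex with $\bigoplus_{|J|=j}\operatorname{Fun}(G(K)/P_J(K),\mathbb C)$ in degree $-j$ resolves $\operatorname{Hom}(\mathrm{St}_n,\mathbb C)$. Replace $\mathbb C$ by $M_{\mathsf K}=\operatorname{Fun}(G(\mathbb A)/\mathsf K,\mathbb C)$, take cohomology, and pass to the limit. We obtain
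$$E_1^{-j,q}=\bigoplus_{|J|=j}\varinjlim_{\mathsf K}H^q(P_J(K);M_{\mathsf K})\ \Rightarrow\ \varinjlim_{\mathsf K}H^{q-j}\bigl(G(K);\operatorname{Hom}(\mathrm{St}_n,M_{\mathsf K})\bigr).$$
The total degree is the excess. At level $\mathsf K$, the row $q=0$ computes the reduced cohomology of the spaces $\mathcal T_n/\Gamma_g$. The edge map from $E_2^{0,0}$ is the sum of the duals of the maps $\Lambda_{\Gamma_g}\otimes\mathbb C$.

**Proposition 4.4.** *If $q-j<\epsilon$ and $(j,q)\ne(0,0)$, then $E_2^{-j,q}=0$.*

*Proof.* We use the standard description of the cohomology of a Borel–Serre face, based on the theorems of van Est and Kostant (see [HR, Chapter 4] and [Ra, Propositions 2.23 and 2.25]). It identifies the summand $J$ of $E_1$ with
$$\bigoplus_w\operatorname{Ind}_{P_J(\mathbb A)}^{G(\mathbb A)}\mathcal H^{q-\ell(w)}(L_J;E_w).\tag{9}$$
Induction is smooth and unnormalized. The element $w$ runs over those elements of $\prod_{K\hookrightarrow\mathbb C}S_n$ for which $w\rho-\rho$ is dominant for $L_J$, and $E_w$ has that highest weight. By the Künneth formula, $\mathcal H^*(L_J;E_w)$ is a tensor product over the blocks.

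For $J'\subset J$, the restriction map is induced from restriction from $L_J$ to $L_J\cap P_{J'}$, with coefficients $E_w$. Indeed, $P_{J'}=(L_J\cap P_{J'})\ltimes N_J$, and (9) comes from an $L_J$-equivariant splitting of the cochain complex of $\operatorname{Lie}N_J$. So each term of $d_1$ acts on one block.

Filter the cohomology of each block by its stable classes. In the associated graded, call a block *unstable* if it carries the quotient by the stable classes. By Lemma 4.2, an unstable block of size $m$ has degree at least $m-1+\epsilon$. Its excess is therefore at least $\epsilon$.

Filter $(E_1,d_1)$ by the total size of the unstable blocks. The differential cannot increase this size, because stable classes restrict to stable classes. On the associated graded, splitting an unstable block produces two unstable blocks. So we can filter again by the number of unstable blocks. Both filtrations are finite. On the final associated graded, the differential splits only stable blocks, and it preserves $w$ and their characters.

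This final complex is a direct sum indexed by the unstable blocks, the element $w$, and a character $\chi_i$ at each remaining position $i$. Divide the remaining positions into maximal intervals on which $\chi_i$ is constant. The stable blocks range over all subdivisions of these intervals. Dominance imposes no further condition, because $w\rho-\rho$ is constant on each interval.

By induction in stages, each summand is parabolically induced from a tensor product, shifted up by $\ell(w)$. The factors are the quotients carried by the unstable blocks, with zero differential, and one complex $(\chi\circ\det)\otimes\Omega_m$ for each interval of length $m$.

Parabolic induction is exact. By Lemma 4.3, the cohomology therefore has excess at least $\epsilon$, unless $w=1$, there are no unstable blocks, and every interval contributes with $J=\varnothing$ and $q=0$. That exception is the term $(j,q)=(0,0)$. ∎

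*Proof of Theorem B.* By Proposition 4.4, $E_2$ vanishes in negative total degree. So no higher differential hits $E_2^{0,0}$, and the edge map is injective. If $\epsilon=1$, then $E_2^{0,0}$ is the only term of total degree zero, and the edge map is bijective.

Taking $\mathsf K$-invariants is exact and recovers level $\mathsf K$. This proves the assertions of Theorem B for each principal congruence subgroup $\Gamma'$ of $\mathrm{GL}_n(\mathcal O)$. The row $q=0$ also shows that $\widetilde H_i(\mathcal T_n/\Gamma';\mathbb Q)=0$ for $i<n-2$.

Now let $\Gamma_n(\mathfrak a)\subset\Gamma\subset\mathrm{SL}_n(\mathcal O)$, and let $Z$ be the group of units congruent to $1$ modulo $\mathfrak a$. By Chevalley's theorem [Ch], there is a nonzero ideal $\mathfrak b\subset\mathfrak a$ such that every unit congruent to $1$ modulo $\mathfrak b$ is an $n$th power in $Z$. The level $\mathfrak b$ subgroup $\Gamma'$ of $\mathrm{GL}_n(\mathcal O)$ then lies in $Z\,\Gamma_n(\mathfrak a)$.

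Modulo scalars, which act trivially on $\mathcal T_n$, the group $\Gamma'$ is thus a normal subgroup of finite index in $\Gamma$. Taking coinvariants under the finite quotient proves all these assertions for $\Gamma$. ∎

*Proof of Corollary C.* We have shown that the rational reduced homology of $\mathcal T_n/\Gamma_n(\mathfrak a)$ is concentrated in degree $n-2$. So it suffices to compute the Euler characteristic by counting cells.

Let $\mathsf K\subset\mathrm{SL}_n(\widehat{\mathcal O})$ be the level $\mathfrak a$ subgroup. By strong approximation, the cells of type $P$ form the set $\mathsf K\backslash\mathrm{SL}_n(\mathbb A)/P(K)$. By the Iwasawa decomposition, this set maps onto
$$\mathsf K\backslash\mathrm{SL}_n(\mathbb A)/P(\mathbb A)=\mathrm{SL}_n(\mathcal O/\mathfrak a)/P(\mathcal O/\mathfrak a),$$
with fibres $(\mathsf K\cap P(\mathbb A))\backslash P(\mathbb A)/P(K)$.

The kernel of the block determinant map $P\to\mathbb G_m^{k(P)-1}$ satisfies strong approximation. So each fibre is the product of $k(P)-1$ copies of the ray class group modulo $\mathfrak a$, which has order $h_{\mathfrak a}$. This gives the formula. For $\mathfrak a=\mathcal O$ it is the binomial expansion of $(h_K-1)^{n-1}$. ∎

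## References

- [AR] A. Ash, L. Rudolph, *The modular symbol and continued fractions in higher dimensions*, Invent. Math. 55 (1979).
- [BGR] M. Baker, M. Goerner, A. Reid, *All principal congruence link groups*, arXiv:1802.01275.
- [BMS] H. Bass, J. Milnor, J.-P. Serre, *Solution of the congruence subgroup problem for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$*, Publ. Math. IHÉS 33 (1967).
- [Bo] A. Borel, *Stable real cohomology of arithmetic groups*, Ann. Sci. ÉNS 7 (1974).
- [BS] A. Borel, J.-P. Serre, *Corners and arithmetic groups*, Comment. Math. Helv. 48 (1973).
- [BW] A. Borel, N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., AMS, 2000.
- [CFP] T. Church, B. Farb, A. Putman, *Integrality in the Steinberg module and the top-dimensional cohomology of $\mathrm{SL}_n\mathcal O_K$*, Amer. J. Math. 141 (2019).
- [Ch] C. Chevalley, *Deux théorèmes d'arithmétique*, J. Math. Soc. Japan 3 (1951).
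- [De] T. Deng, *Vanishing near the virtual cohomological dimension of $\mathrm{SL}_n(\mathbb Z)$*, arXiv:2610.39960.
- [Fr] J. Franke, *Harmonic analysis in weighted $L_2$-spaces*, Ann. Sci. ÉNS 31 (1998).
- [HR] G. Harder, A. Raghuram, *Eisenstein cohomology for $\mathrm{GL}_N$ and the special values of Rankin–Selberg $L$-functions*, Ann. of Math. Studies 203, 2020.
- [LS] J.-S. Li, B. Sun, *Low degree cohomologies of congruence groups*, arXiv:1901.00719.
- [LSz] R. Lee, R. Szczarba, *On the homology and cohomology of congruence subgroups*, Invent. Math. 33 (1976).
- [MNP] J. Miller, R. Nagpal, P. Patzt, *Stability in the high-dimensional cohomology of congruence subgroups*, arXiv:1806.11131.
- [MPP] J. Miller, P. Patzt, A. Putman, *On the top-dimensional cohomology groups of congruence subgroups of $\mathrm{SL}(n,\mathbb Z)$*, Geom. Topol. 25 (2021).
- [Pal] U. Pal, *The top cohomology of principal congruence subgroups of special linear groups over Euclidean number rings*, arXiv:2605.05087.
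- [Ra] A. Raghuram, *Eisenstein cohomology for $\mathrm{GL}(N)$ and the special values of Rankin–Selberg $L$-functions over a totally imaginary number field*, arXiv:2207.03393.
- [Sc] M. Scalamandre, *High-degree cohomology of congruence subgroups of $\mathrm{SL}_n(\mathcal O)$ via cohomology of $S$-arithmetic groups*, arXiv:2607.08600.
- [Se] J.-P. Serre, *Le problème des groupes de congruence pour $\mathrm{SL}_2$*, Ann. of Math. 92 (1970).
- [VZ] D. Vogan, G. Zuckerman, *Unitary representations with non-zero cohomology*, Compositio Math. 53 (1984).
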